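\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\sqf{\operatorname{sqf}}
\newcommand\lcm{\operatorname{lcm}}

\begin{document}

\title[The multiplicative Gilbreath conjecture]{The multiplicative Gilbreath conjecture:\\ squarefree diagonals and isolated solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write the natural numbers in a row, place $ab/\gcd(a,b)^2$ below each pair $a,b$ of neighbors, and repeat. Cobeli and Zaharescu conjectured in 2013, in analogy with Gilbreath's conjecture, that every row begins with a squarefree number. We prove this conjecture, and obtain a closed formula for these numbers. The proof applies to every strong divisibility sequence with squarefree primitive parts. We also prove the conjecture of Cobeli, Prunescu and Zaharescu that the ``solitons'' of this array never touch, and show that for odd $p$ the soliton below $p^g$ occupies fewer than $64pg^2$ rows. For the Fibonacci numbers, the squarefree property turns out to be equivalent to the non-existence of Wall--Sun--Sun primes.
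\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative Gilbreath arrays}

For natural numbers $a,b$, set
$$ Z(a,b) \coloneqq \frac{ab}{\gcd(a,b)^2}.$$
The \emph{$Z$-array} of a sequence $u_1,u_2,\dots$ of natural numbers has this sequence as its top row, and each later row is formed by applying $Z$ to all pairs of neighbors in the row above. For $u_n=n$ it begins
$$
\begin{array}{*{17}{c}}
1&&2&&3&&4&&5&&6&&7&&8&&9\\
&2&&6&&12&&20&&30&&42&&56&&72\\
&&3&&2&&15&&6&&35&&12&&63\\
&&&6&&30&&10&&210&&420&&84\\
&&&&5&&3&&21&&2&&5\\
&&&&&15&&7&&42&&10\\
&&&&&&105&&6&&105\\
&&&&&&&70&&70\\
&&&&&&&&1
\end{array}
$$
We write $W(1),W(2),\dots$ for the left diagonal of this particular array. Its first terms \cite[A222311]{oeis} are
\begin{equation}\label{first-terms}
1,\ 2,\ 3,\ 6,\ 5,\ 15,\ 105,\ 70,\ 1,\ 5,\ 33,\ 55,\ 65,\ 273,\ 1001.
\end{equation}
Cobeli and Zaharescu \cite[Section 9]{cz13}, who introduced the array, conjectured that $W(m)$ is always squarefree; see also \cite[Conjecture 2]{cpz}.

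If $Z(a,b)$ is replaced by $|a-b|$, the same construction produces the \emph{Gilbreath array} of a sequence of non-negative integers. The conjecture of Proth and Gilbreath, which is still open, predicts that in the Gilbreath array of the primes every row but the first begins with $1$; see \cite{odlyzko}. The two constructions are linked by the identity
$$ v_p(Z(a,b)) = |v_p(a)-v_p(b)|$$
for the $p$-adic valuation $v_p$. The Cobeli--Zaharescu conjecture therefore says that, for each prime $p$, the Gilbreath array of the unbounded sequence $v_p(1),v_p(2),\dots$ has only zeroes and ones on its left diagonal.

Cobeli, Prunescu and Zaharescu \cite[Theorem 1]{cpz} settled the case $p=2$ by describing the whole array as a union of Sierpinski triangles. For odd $p$ the array is much less regular, and to our knowledge the conjecture has not been established for any such $p$. Statements of Gilbreath type are known for several \emph{random} sequences, by work of Chase \cite{chase}, of Chase, Hunter and Tao \cite{cht}, and of P\'erez Ibarra and Flores Rodr\'iguez \cite{pf}. There is also a deterministic criterion \cite[Theorem 1.6]{cht}. It assumes that certain long zero blocks and two-valued blocks are absent, and it only concerns rows that are deep compared with the size of the data, whereas here every row has to be controlled.

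\subsection{The squarefree conjecture}

Let $\sqf(n)$ denote the quotient of $n$ by its largest square divisor, and put
\begin{equation}\label{P-def}
 B(m) \coloneqq \left\{ 0 \leq k < m : \binom{m-1}{k} \text{ is odd} \right\}, \qquad P(m) \coloneqq \prod_{k \in B(m)} (k+1).
\end{equation}
Our main result confirms the conjecture.

\begin{theorem}[Multiplicative Gilbreath conjecture]\label{thm-main}
For every $m \geq 1$, the number $W(m)$ is squarefree. More precisely, $W(m) = \sqf(P(m))$.
\end{theorem}

For example, $W(2^g) = \sqf((2^g)!)$ and
\begin{equation}\label{fermat}
W(2^g+1) = \sqf(2^g+1)
\end{equation}
for all $g \geq 0$. The entries in \eqref{fermat} are the subject of \cite[Conjecture 3]{cpz}.

The only feature of the powers of $p$ that matters for Theorem \ref{thm-main} is that each of them divides the next:

\begin{theorem}[Gilbreath for ruler functions]\label{thm-general}
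Let $q_1<q_2<\dots$ be a finite or infinite sequence of natural numbers, each dividing the next, and let
$$ a_n \coloneqq \#\{ k \geq 1 : q_k \mid n \}.$$
Then every entry on the left diagonal of the Gilbreath array of $a_1,a_2,\dots$ equals $0$ or $1$.
\end{theorem}

To deduce Theorem \ref{thm-main}, take $q_k=p^k$, so that $a_n=v_p(n)$. This gives $v_p(W(m)) \in \{0,1\}$. Since $|x-y| \equiv x+y \pmod 2$, we also have
$$ v_p(W(m)) \equiv \sum_{k=0}^{m-1} \binom{m-1}{k} v_p(k+1) \equiv v_p(P(m)) \pmod 2,$$
and the formula for $W(m)$ follows.

The same reasoning covers a large class of top rows. Recall that a sequence $u_1,u_2,\dots$ of natural numbers is a \emph{strong divisibility sequence} if $\gcd(u_m,u_n)=u_{\gcd(m,n)}$ for all $m,n$. Its \emph{primitive parts} are $\psi_1 \coloneqq u_1$ and $\psi_n \coloneqq \lcm(u_1,\dots,u_n)/\lcm(u_1,\dots,u_{n-1})$ for $n \geq 2$.

\begin{corollary}[Strong divisibility sequences]\label{cor-sds}
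If all primitive parts of a strong divisibility sequence are squarefree, then so are all entries on the left diagonal of its $Z$-array.
\end{corollary}

\begin{proof}
Fix a prime $p$. Whenever $p^k$ divides some term, let $q_k$ be the least index of such a term. The $\gcd$ property shows that $p^k \mid u_n$ if and only if $q_k \mid n$. Hence $q_k \mid q_{k+1}$ and $v_p(u_n) = \#\{k \geq 1: q_k \mid n\}$. An equality $q_k=q_{k+1}=n$ would force $p^2 \mid \psi_n$, so the $q_k$ increase strictly and Theorem \ref{thm-general} applies.
\end{proof}

Here is the plan for Theorem \ref{thm-general}. Near a point $n$ with $a_n=g$, the data consists of the value $g$ flanked by two mirror copies of $a_1,\dots,a_{q_g-1}$. These copies influence the entries below $n$ only through their own left diagonal, which by induction consists of zeroes and ones. We may therefore reduce both copies modulo $2$. This leaves a model problem with a single large value in a $\{0,1\}$-valued background, and we must show that this value is worn down before it has spread a distance $q_g-1$. There are two bounds for the cost of lowering the maximum by one. The first roughly doubles the radius of the affected region, and requires a well placed $1$ on the left diagonal. The second adds to the radius roughly the length of the longest block of zeroes. Both requirements can be checked by linear algebra over $\F_2$. The first bound suffices for Theorem \ref{thm-main}, while general sequences $q_k$ need both.

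\subsection{Solitons}

We label the entry of an array that is computed from the terms with indices $s,s+1,\dots,t$ by the interval $[s,t]$. Two entries are \emph{adjacent} if they are consecutive in a row, or if one is among the two entries immediately above the other. In the $Z$-array of the natural numbers, fix a prime $p$ and a multiple $n$ of $p^2$. The \emph{soliton} $S_p(n)$ is the connected component of $[n,n]$ in the set of entries divisible by $p^2$. For instance, $S_3(27)$ is shown in bold in the following table of exponents of $3$:
$$
\begin{array}{*{17}{c}}
0&&1&&0&&0&&\mathbf{3}&&0&&0&&1&&0\\
&1&&1&&0&&\mathbf{3}&&\mathbf{3}&&0&&1&&1\\
&&0&&1&&\mathbf{3}&&0&&\mathbf{3}&&1&&0\\
&&&1&&\mathbf{2}&&\mathbf{3}&&\mathbf{3}&&\mathbf{2}&&1\\
&&&&1&&1&&0&&1&&1
\end{array}
$$
Solitons were introduced in \cite{cpz}. It was conjectured there \cite[Conjecture 1]{cpz}, and verified for $p=2$, that the solitons $S_p(p^g)$ for different $g$ neither overlap nor touch. The same paper raises the question of how their size grows with $g$.

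\begin{theorem}[Solitons]\label{thm-soliton}
Let $p$ be a prime. Every entry divisible by $p^2$ in the $Z$-array of the natural numbers belongs to a soliton. Moreover, if $v_p(n)=g \geq 2$, then the following hold.
\begin{itemize}
\item[(i)] (Confinement) $S_p(n)$ is a translate of $S_p(p^g)$, and each of its elements $[s,t]$ satisfies $n-p^{g-1} < s \leq n \leq t < n+p^{g-1}$.
\item[(ii)] (Separation) If $n' \neq n$ is another multiple of $p^2$, then $\max(|s-s'|,|t-t'|) \geq 3$ for all $[s,t] \in S_p(n)$ and $[s',t'] \in S_p(n')$. In particular, these solitons neither overlap nor touch.
\item[(iii)] (Polynomial size) If $p$ is odd, then the number of rows that meet $S_p(n)$ is at least $p+g-2$ and less than $64pg^2$.
\end{itemize}
\end{theorem}

The prime $2$ has to be excluded from (iii), since by \cite[Theorem 1]{cpz} its solitons grow exponentially in $g$. For a fixed odd $p$ we expect linear growth in $g$, but we have not proved this.

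\subsection{Small values, and other top rows}

Sloane \cite[A222313]{oeis} sorted the observed values of $W$, and asked whether the resulting list is complete up to $105$; see also \cite[Question 3]{cz14}. In \cite{cpz} the value $4$ was excluded, and the values $41$ and $57$ were added to the list. Theorem \ref{thm-main} leaves only three integers in this range undecided.

\begin{theorem}[Small values]\label{thm-small}
The sequence $W$ takes each of the values
$$ 1,\ 2,\ 3,\ 5,\ 6,\ 15,\ 17,\ 33,\ 41,\ 55,\ 57,\ 65,\ 70,\ 105.$$
It takes no other value up to $105$, with the possible exceptions of $73$, $89$ and $97$.
\end{theorem}

We do not know how to exclude the three remaining primes.

Finally, it was suggested in \cite{cz14} to start from other sequences, such as the Fibonacci numbers $F_n$. Recall that $p$ is a \emph{Wieferich prime} if $p^2 \mid 2^{p-1}-1$, and a \emph{Wall--Sun--Sun prime} if the first of $F_1,F_2,\dots$ that is divisible by $p$ is divisible by $p^2$.

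\begin{theorem}[Mersenne and Fibonacci numbers]\label{thm-lucas}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] The left diagonal of the $Z$-array of $(2^n-1)_{n \geq 1}$ contains a multiple of $p^2$ if and only if $p$ is a Wieferich prime.
\item[(ii)] The left diagonal of the $Z$-array of $(F_n)_{n \geq 1}$ contains a multiple of $p^2$ if and only if $p$ is a Wall--Sun--Sun prime.
\end{itemize}
\end{theorem}

\subsection{Attribution and AI disclosure}

The parity formula \eqref{parity} and Lemma \ref{parent-lemma} are known; see \cite[Section 3]{chase} and \cite[Lemmas 3.8, 3.10]{cht}. Lemma \ref{additive} is a variant of the coarse monotonicity principle of Chase, Hunter and Tao \cite[Lemmas 5.1, 5.2]{cht}, and rests on the same idea of following a large value upwards through the array. The treatment of periodic rows by algebra over $\F_2$ is standard in the theory of Ducci sequences, and is applied to $Z$-arrays in \cite{cz14,cpz}. We include proofs of these facts in the forms that we use.

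This paper was written by an AI system. None of the proofs depends on a computer calculation.

\section{Small values}\label{small-sec}

Theorem \ref{thm-small} needs nothing beyond the formula in Theorem \ref{thm-main}, so we deduce it first. The point is a congruence.

\begin{proposition}[Congruence modulo $8$]\label{mod8}
If the odd part of $m$ is at least $7$, then $W(m) \equiv 1 \pmod 8$.
\end{proposition}

\begin{proof}
Let $\mathcal{T}$ be the set of integers $4^i(8j+1)$ with $i,j \geq 0$. It is closed under multiplication, and $\sqf(n) \equiv 1 \pmod 8$ for all $n \in \mathcal{T}$. So it is enough to show that $P(m) \in \mathcal{T}$. By Lucas' theorem, $B(m)$ consists of the subset sums of the powers of two in the binary expansion of $m-1$.

We have $P(7)=105 \in \mathcal{T}$. If $m \geq 9$ is odd, then the largest power of two in the expansion of $m-1$ is some $H \geq 8$, and $B(m)$ splits into pairs $\{k,k+H\}$ with $k$ even. Each pair contributes a factor $(k+1)(k+1+H) \equiv 1 \pmod 8$, so $P(m) \in \mathcal{T}$.

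Next, $B(2m-1) = \{2k : k \in B(m)\}$ and $B(2m) = \{2k, 2k+1 : k \in B(m)\}$, whence
$$ P(2m) = 2^{|B(m)|}\, P(2m-1)\, P(m).$$
Here $|B(m)|$ is even when $m \geq 2$. Thus if $m \geq 7$ and $P(m) \in \mathcal{T}$, then $P(2m) \in \mathcal{T}$. Induction on $v_2(m)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-small}]
The squarefree integers up to $105$ that are congruent to $1$ modulo $8$ are
$$1,\ 17,\ 33,\ 41,\ 57,\ 65,\ 73,\ 89,\ 97,\ 105.$$
By \eqref{fermat}, the values $17,33,65,57,41$ occur at $m=17,33,65,513,1025$ respectively. The other values listed in the theorem occur in \eqref{first-terms}, and every term of \eqref{first-terms} up to $105$ is listed. In view of Proposition \ref{mod8}, it remains to check that $W(m)>105$ when $m=c \cdot 2^i \geq 16$ with $c \in \{1,3,5\}$.

If $c=1$ then $P(m)=m!$, and if $c \in \{3,5\}$ then
$$ P(m) = (2^i)! \prod_{m-2^i < n \leq m} n.$$
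In each case, every prime in $(4m/5,m]$ divides $P(m)$ exactly once, and so divides $W(m)$. By Nagura's theorem \cite{nagura}, there is a prime between $x$ and $6x/5$ for every integer $x \geq 25$. If $m \geq 128$, we take $x = \lfloor 5m/6 \rfloor > \max(105,4m/5)$ and find a prime factor of $W(m)$ exceeding $105$. For each of the nine remaining $m$, the following table gives two primes that divide $P(m)$ exactly once:
$$
\begin{array}{c|ccccccccc}
m & 16&20&24&32&40&48&64&80&96\\ \hline
p & 11&17&19&29&19&43&59&73&83\\
p' & 13&19&23&31&37&47&61&79&89
\end{array}
$$
In every column $pp'>105$.
\end{proof}

\section{Notation and basic lemmas}\label{notation}

\subsection{Locations and blocks}

All intervals below are intervals of integers. Let $a=(a_n)$ be a sequence of non-negative integers, indexed by $\N=\{1,2,\dots\}$ or by $\Z$.

\begin{itemize}
\item A \emph{location} is a non-empty finite interval $[s,t]$ of indices. Its \emph{depth} is $t-s$. If $s<t$, its \emph{parents} are $[s,t-1]$ and $[s+1,t]$.
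\item The \emph{value} of a location is given by $a[s,s] \coloneqq a_s$ and
\begin{equation}\label{recur}
 a[s,t] \coloneqq \bigl| a[s,t-1] - a[s+1,t] \bigr| \qquad (s<t).
\end{equation}
The left diagonal thus consists of the values $a[1,m]$ for $m \geq 1$.
\item A location is \emph{large} if its value is at least $2$.
\item A \emph{block} of length $L$ is a set of the form $\{[s+k,t+k] : 0 \leq k < L\}$. If $s<t$, the parents of its elements form its \emph{parent block}, which has length $L+1$. A \emph{zero block} is a block all of whose values vanish.
\item A location or block lies \emph{inside} an interval $\Omega$ if all the intervals involved are subsets of $\Omega$.
\end{itemize}

The value $a[s,t]$ depends only on the word $a_s,\dots,a_t$, and does not change when this word is reversed. By \eqref{recur}, each location of positive depth has a parent of at least the same value. In particular, an upper bound for the values at one depth holds at all greater depths. Note also that if a zero block of length $L$ and depth $i$ lies inside $\Omega$, then for $0 \leq j<L$ there is a zero block of length $L-j$ and depth $i+j$ inside $\Omega$.

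\begin{lemma}[Parents of two-valued blocks]\label{parent-lemma}
Let $d \geq 1$. Suppose that a block of positive depth has all its values in $\{0,d\}$, not all zero, and that all values of its parent block are at most $d$. Then the parent block also has all its values in $\{0,d\}$, not all zero.
\end{lemma}

\begin{proof}
Neighboring values of the parent block differ by $0$ or $d$, so all its values are congruent modulo $d$. Two of them differ by exactly $d$, and these must be $0$ and $d$.
\end{proof}

\subsection{Reduction modulo two}

For $\phi \colon \Z \to \F_2$, let $\Delta \phi(n) \coloneqq \phi(n)+\phi(n+1)$. We apply $\Delta$ to integer sequences by first reducing them modulo $2$. From \eqref{recur} we get
\begin{equation}\label{parity}
 a[s,s+i] \equiv \Delta^i a(s) \equiv \sum_{k=0}^i \binom{i}{k} a_{s+k} \pmod 2.
\end{equation}
If $H$ is a power of two, then $\Delta^H \phi(n) = \phi(n)+\phi(n+H)$, and hence
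\begin{equation}\label{frob}
 \Delta^{HK} \phi(n) = \sum_{k=0}^K \binom{K}{k} \phi(n+Hk) \qquad (K \geq 0).
\end{equation}

\begin{lemma}[Odd periods survive]\label{odd-lemma}
Let $\phi \colon \Z \to \F_2$ be non-constant, with an odd period $Q$. Then for each $i \geq 0$, the function $\Delta^i \phi$ takes the value $1$ on every interval of $Q$ integers.
\end{lemma}

\begin{proof}
Otherwise the $Q$-periodic function $\Delta^i\phi$ vanishes identically, and so does $\Delta^H \phi$ for a power of two $H \geq i$. Then $\phi$ has the coprime periods $H$ and $Q$, so it is constant.
\end{proof}

\begin{lemma}[A periodic progression limits zero blocks]\label{prog-lemma}
Let $a$ be indexed by $\Z$, let $H$ be a power of two, and let $c \in \Z$. Suppose that $\phi(u) \coloneqq a_{c+Hu} \bmod 2$ is non-constant, with an odd period $Q$. Then there is no zero block of length $HQ+H-1$.
\end{lemma}

\begin{proof}
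Given such a block, we can descend at most $H-1$ rows to reach a zero block of length at least $HQ$ whose depth is a multiple $HK$ of $H$. Its left endpoints include $c+Hu$ for $Q$ consecutive integers $u$. By \eqref{parity} and \eqref{frob}, we have $\Delta^K \phi(u)=0$ for all these $u$, contrary to Lemma \ref{odd-lemma}.
\end{proof}

\subsection{Spikes}

We now isolate the model problem described in the introduction.

\begin{definition}[Spike]
A \emph{spike} is a sequence $b=(b_n)_{n \in \Z}$ of non-negative integers with $b_n=b_{-n} \in \{0,1\}$ for all $n \neq 0$. For $d \geq 2$ and an interval $\Omega$, the \emph{radius} $\rho_\Omega(d)$ is the least $\rho \in \{0,1,2,\dots,\infty\}$ such that every location inside $\Omega$ of value at least $d$ is contained in the open interval $(-\rho,\rho)$. We abbreviate $\rho(d) \coloneqq \rho_{\Z}(d)$.
\end{definition}

Every large location of a spike contains $0$, and $\rho_\Omega(d)=0$ when $d>b_0$. The next two lemmas bound the radius at $d$ in terms of the radius at $d+1$.

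\begin{lemma}[Doubling step]\label{doubling}
Let $b$ be a spike and $d \geq 2$. If $m \in \N$ satisfies $m \geq 2\rho(d+1)$ and $b[1,m]=1$, then $\rho(d) \leq m$.
\end{lemma}

\begin{proof}
A location of value greater than $d$ has depth at most $2\rho(d+1)-2<m-1$. So all values at depth $m-1$ or more are at most $d$.

Suppose that $b[s,t] \geq d$ and $t \geq m$. Since $[s,t]$ contains $0$, it contains $[1,m]$, and its value is therefore exactly $d$. We apply Lemma \ref{parent-lemma} repeatedly, starting from the block consisting of $[s,t]$ alone. This shows that every location of depth $m-1$ inside $[s,t]$ has value $0$ or $d$, which contradicts $b[1,m]=1$. The case $s \leq -m$ is excluded by reflection.
\end{proof}

\begin{lemma}[Additive step]\label{additive}
Let $b$ be a spike and $d \geq 2$. If no zero block of length $L$ lies inside the interval $\Omega$, then $\rho_\Omega(d) \leq \rho_\Omega(d+1)+L$.
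\end{lemma}

\begin{proof}
Let $[s,t] \subset \Omega$ have value exactly $d$. We show that $s > -\rho_\Omega(d+1)-L$; the mirror image of the argument bounds $t$.

Call a depth $i \leq t-s$ \emph{good} if the values of the depth $i$ locations inside $[s,t]$, read from left to right, start with a (possibly empty) string of zeroes followed by $d$. The depth $t-s$ is good. Let $i$ be the least good depth, and let $z \leq L-1$ be the number of initial zeroes there. If $i=0$, then $b_{s+z}=d$, so $s=-z>-L$ as desired.

If $i \geq 1$, then the corresponding row at depth $i-1$ starts with $z+1$ copies of some value $c$, followed by $c+d$ or $c-d$. We cannot have $c=0$ or $c=d$, as $i-1$ is not good. Hence either $c>d$, or else $0<c<d$ and the following value is $c+d$. In both cases some location inside $\Omega$ with left endpoint at most $s+z+1$ has value greater than $d$. Therefore $s+L \geq s+z+1 > -\rho_\Omega(d+1)$.
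\end{proof}

\section{Proof of Theorem \ref{thm-general}}\label{main-sec}

We may assume that $q_1>1$. Indeed, if $q_1=1$ then $a_1=1$, and deleting $q_1$ subtracts $1$ from the top row without affecting the other rows. We may also assume that the sequence is infinite, since appending terms larger than $m$ does not change $a[1,m]$.

Put $q_0 \coloneqq 1$, and define the \emph{level} $\ell(n)$ of a non-zero integer $n$ to be the largest $k \geq 0$ with $q_k \mid n$. Then
\begin{equation}\label{local}
 \ell(n+r) = \ell(|r|) < g \qquad \text{whenever } q_g \mid n \text{ and } 0<|r|<q_g.
\end{equation}
For use in Section \ref{lucas-sec} we allow slightly more general data. Given non-negative integer \emph{heights} $h_0=0$, $h_1=1$, $h_2,h_3,\dots$, we set $a_n \coloneqq h_{\ell(n)}$ for $n \in \N$. Theorem \ref{thm-general} concerns the heights $h_k=k$.

For $n \neq 0$, let $f_n \in \{0,1\}$ be the parity of $h_{\ell(n)}$. The \emph{model spike} $b^{(g)}$ of level $g \geq 0$ is given by
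$$ b^{(g)}_0 \coloneqq h_g, \qquad b^{(g)}_n \coloneqq f_n \quad (n \neq 0).$$
Let $\Sigma_g$ be its set of large locations, and let $R_g$ be its radius $\rho(2)$. Thus $\Sigma_0$ and $\Sigma_1$ are empty, and $R_0=R_1=0$. The heart of the proof is the following bound.

\begin{proposition}[Confinement]\label{confine}
Suppose that $h_k=k$ for all $k$. Then $R_g<q_g$ for all $g \geq 0$. If $q_k=p^k$ for a prime $p$, then in fact $R_g \leq p^{g-1}$ for all $g \geq 2$.
\end{proposition}

Theorem \ref{thm-general} is immediate from this proposition and the next one, which assembles the array of $a$ from the model spikes.

\begin{proposition}[Gluing]\label{glue}
Suppose that the heights are such that $R_g<q_g$ for all $g \geq 0$. Then $a[1,m] \in \{0,1\}$ for all $m \geq 1$, and the set of large locations of $a$ is the union of the translates $n+\Sigma_{\ell(n)}$ over all $n \in \N$.
\end{proposition}

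\begin{proof}
The hypothesis says that
\begin{equation}\label{outside}
 b^{(g)}[s,t] \leq 1 \qquad \text{whenever } \max(|s|,|t|) \geq q_g-1.
\end{equation}
Call $n \in [s,t]$ the \emph{peak} of a location $[s,t] \subset \N$ if all other elements of $[s,t]$ have smaller level. Writing $g=\ell(n)$, we see from \eqref{local} that this happens exactly when $[s,t] \subset (n-q_g,n+q_g)$. We prove the following statements by induction on the depth of $[s,t]$.
\begin{itemize}
\item[(a)] If $[s,t]$ has a peak $n$, of level $g$, then $a[s,t] = b^{(g)}[s-n,t-n]$.
\item[(b)] If $[s,t]$ has no peak, then $a[s,t] \leq 1$.
\item[(c)] If $s=1$, then $a[s,t] \leq 1$.
\end{itemize}
At any given depth, (c) follows from (a), (b) and \eqref{outside}, because a peak $n$ of level $g$ satisfies $n-1 \geq q_g-1$. At depth zero, (a) holds by definition and (b) is vacuous. So assume that $s<t$ and that all three statements hold at smaller depths.

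For (a), it suffices by \eqref{recur} to prove the corresponding identity for both parents of $[s,t]$. A parent that contains $n$ has peak $n$, and the induction hypothesis applies. A parent that omits $n$ equals $[n+1,n+r]$ or $[n-r,n-1]$, where $r=t-s<q_g$. By \eqref{local} and reflection, its value is $a[1,r]$. This is at most $1$ by (c), so \eqref{parity} gives
$$ a[1,r] = f[1,r] = b^{(g)}[1,r] = b^{(g)}[-r,-1],$$
which is the identity we need.

For (b), the greatest level $g$ in $[s,t]$ is attained at least twice. We claim that both parents have value at most $1$. If $[s,t-1]$ has no peak, this is the induction hypothesis. If it has a peak $n$, then $n$ and $t$ both have level $g$, so $t-1-n \geq q_g-1$, and we conclude from (a) and \eqref{outside}. The parent $[s+1,t]$ is handled in the same way, and (b) follows.

By (a) and (b), every large location lies in $n+\Sigma_{\ell(n)}$, where $n$ is its peak. Conversely, let $g=\ell(n)$. Any element of $n+\Sigma_g$ contains $n$ and is contained in $(n-q_g,n+q_g)$. So it has peak $n$, and is large by (a).
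\end{proof}

It remains to prove Proposition \ref{confine}. For the rest of this section $h_k=k$, so that $f_n = \ell(n) \bmod 2$. We first find the ones on the left diagonal that the doubling step requires. As $f_1,\dots,f_{q_1}$ is the word $0,\dots,0,1$, we have
\begin{equation}\label{first-one}
 f[1,q_1]=1.
\end{equation}

\begin{lemma}[Ones on the diagonal]\label{ones}
Let $j \geq 1$, and suppose that $q_j$ is a power of two or that $q_{j+1} \geq 3q_j$. Then $f[1,m]=1$ for some $m$ with $2q_j \leq m \leq q_{j+1}$.
\end{lemma}

\begin{proof}
Let $\phi(n) \coloneqq \#\{1 \leq k \leq j : q_k \mid n\} \bmod 2$, a function on $\Z$ with period $q_j$. It agrees with $f$ on $[1,q_{j+1}-1]$, and differs from $f$ at $q_{j+1}$. By \eqref{parity}, we have in $\F_2$ that
\begin{equation}\label{compare}
 f[1,m] = \begin{cases} \Delta^{m-1}\phi(1) & \text{if } m<q_{j+1},\\ \Delta^{m-1}\phi(1)+1 & \text{if } m=q_{j+1}. \end{cases}
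\end{equation}
Set $\Phi \coloneqq \Delta^{2q_j-1}\phi$. If $\Phi$ vanishes identically, then so does $\Delta^{q_{j+1}-1}\phi$, since $q_{j+1} \geq 2q_j$. We can then take $m=q_{j+1}$. This covers the case that $q_j$ is a power of two, for then $\Delta^{q_j}\phi=0$.

Otherwise $q_{j+1} \geq 3q_j$, and by periodicity there is a least $k \in [0,q_j-1]$ with $\Phi(1+k)=1$. Then $\Delta^k \Phi(1)=1$. The number $m \coloneqq 2q_j+k$ is less than $q_{j+1}$, so \eqref{compare} gives $f[1,m]=1$.
\end{proof}

Let $J$ be the least index $j \geq 1$ such that $q_j$ is not a power of two and $q_{j+1}/q_j$ is even, with $J \coloneqq \infty$ if there is none. Lemma \ref{ones} applies to every $j<J$. When $J$ is finite, we obtain a uniform bound on zero blocks in exchange.

\begin{lemma}[Short zero blocks]\label{short}
If $J$ is finite, then there is a natural number $L<\frac{8}{3}q_J$ such that no model spike has a zero block of length $L$.
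\end{lemma}

\begin{proof}
Write $q_J=2^vQ$ with $Q \geq 3$ odd, and put $H \coloneqq 2^{v+1}$. No odd multiple of $2^v$ is divisible by $q_{J+1}$. Hence
$$ \phi(u) \coloneqq f_{2^v+Hu} = \#\{1 \leq k \leq J : q_k \mid 2^v(2u+1)\} \bmod 2,$$
and $\phi$ has period $Q$.

By the minimality of $J$, either $q_{J-1}$ is a power of two (possibly $q_0=1$) or $q_J/q_{J-1}$ is odd. In both cases the odd part $Q'$ of $q_{J-1}$ is less than $Q$. So $2^vQ'$ has level $J-1$, whereas $2^vQ$ has level $J$, and $\phi$ is not constant. Lemma \ref{prog-lemma} now gives the claim with
$$ L \coloneqq HQ+H-1 < 2q_J + \frac{2q_J}{Q} \leq \frac{8}{3} q_J. \qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{confine}]
Let $g \geq 2$, and let $\rho(d)$ denote the radii of $b^{(g)}$. We claim that
\begin{equation}\label{stage}
 \rho(g+1-j) \leq q_j \qquad \text{for } 1 \leq j \leq \min(J,g-1).
\end{equation}
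Since $\rho(g+1)=0$, the case $j=1$ follows from \eqref{first-one} and Lemma \ref{doubling}. Suppose that \eqref{stage} holds for some $j<\min(J,g-1)$. Lemma \ref{ones} provides $m$ with $2q_j \leq m \leq q_{j+1}$ and $b^{(g)}[1,m]=1$. Lemma \ref{doubling}, with $d=g-j \geq 2$, then yields $\rho(g-j) \leq q_{j+1}$. This proves \eqref{stage}.

If $g-1 \leq J$, we take $j=g-1$ and obtain $R_g \leq q_{g-1}<q_g$. This includes the case $q_k=p^k$, in which $J=\infty$.

Otherwise $g=J+i$ with $i \geq 2$, and \eqref{stage} gives $\rho(i+1) \leq q_J$. We apply Lemma \ref{additive} for $d=i,i-1,\dots,2$, with $\Omega=\Z$ and with $L$ from Lemma \ref{short}. The result is
$$ R_g \leq q_J + (i-1)L < \left(1+\frac{8(i-1)}{3}\right) q_J \leq 2^i q_J \leq q_g. \qedhere$$
\end{proof}

\begin{remark}
The $q_k$ in Theorem \ref{thm-general} cannot be allowed to repeat. For $(q_1,q_2,q_3)=(2,4,4)$ the data begins $0,1,0,3$, and $a[1,4]=2$.
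\end{remark}

\section{Solitons}\label{soliton-sec}

In this section $q_k=p^k$ and $h_k=k$. Thus $a_n=v_p(n)$, and the large locations of $a$ are the entries of the $Z$-array that are divisible by $p^2$.

\subsection{Confinement and separation}

By Propositions \ref{confine} and \ref{glue}, the large locations form the union of the sets $T(n) \coloneqq n+\Sigma_{v_p(n)}$ over the multiples $n$ of $p^2$. Furthermore, if $g=v_p(n)$, then each $[s,t] \in T(n)$ satisfies
\begin{equation}\label{box}
 n-p^{g-1}<s \leq n \leq t<n+p^{g-1}.
\end{equation}
Each $T(n)$ is connected, because from any large location of a spike one can pass through large parents to $[0,0]$.

Now let $n<n'$ be multiples of $p^2$, and take $[s,t] \in T(n)$ and $[s',t'] \in T(n')$. Set $g \coloneqq \min(v_p(n),v_p(n'))$, so that $n'-n \geq p^g$. If $v_p(n)=g$, then \eqref{box} gives
$$ t'-t \geq n'-(n+p^{g-1}-1) \geq p^g-p^{g-1}+1 \geq 3.$$
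If $v_p(n')=g$, then $s'-s \geq 3$ in the same way. The endpoints of adjacent locations differ by at most $1$, so the sets $T(n)$ are precisely the connected components of the set of large locations. That is, $S_p(n)=T(n)$. This proves all of Theorem \ref{thm-soliton} except for part (iii).

\subsection{Polynomial size}

Let $p$ be odd. We show that zero blocks are then limited to roughly the square root of the size of the surrounding interval, so that the additive step can be used throughout.

\begin{lemma}[Square root bound]\label{sqrt}
Let $Q=p^j$ with $j \geq 1$, and let $\Omega$ be an interval of at most $Q^2$ integers. Then no model spike $b=b^{(g)}$ has a zero block of length $4Q$ inside $\Omega$.
\end{lemma}

\begin{proof}
Suppose that there is such a block, and choose a power of two $H$ with $Q<H<2Q$. Descending at most $H-1$ rows, we find a zero block of length $2Q$ inside $\Omega$ whose depth is a multiple $HK$ of $H$. Since $HK<Q^2$, we have $K<Q$. Let $I$ be the interval formed by the $2Q$ left endpoints of this block.

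Modulo $2$ we can write $b=\phi+\eta$, where $\phi(n) \coloneqq \#\{1 \leq k \leq j : p^k \mid n\} \bmod 2$ and $\eta$ is supported on the multiples of $pQ$ (including $0$). By \eqref{parity}, we have $\Delta^{HK}\phi = \Delta^{HK}\eta$ on $I$. The function $\phi$ is non-constant and has odd period $Q$. So by Lemma \ref{odd-lemma} there are points $n,n+Q \in I$ at both of which $\Delta^{HK}\phi$, and hence $\Delta^{HK}\eta$, equals $1$. By \eqref{frob}, there exist $k,k' \in [0,K]$ with
$$ n+Hk \equiv n+Q+Hk' \equiv 0 \pmod{pQ}.$$
As $H$ is coprime to $Q$, this gives $k \equiv k' \pmod Q$, and so $k=k'$ because $K<Q$. But then $pQ$ divides $Q$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-soliton}(iii)]
Write $b=b^{(g)}$. The number of rows that meet $\Sigma_g$ is the greatest cardinality of a large location of $b$.

For the lower bound, note that $b[1,r]=0$ for $1 \leq r<p$, and that $b[1,r] \leq 1$ for all $r$. By \eqref{recur}, it follows that $b[0,r] \geq g-(r-p+1)$ for $r \geq p-1$. Hence $[0,p+g-3]$ is large.

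For the upper bound, let $Q$ be the least power of $p$ with $Q \geq 8g$, so that $Q<8pg$. Suppose that some large location has at least $8gQ$ elements. Passing to large parents, we find a large location $\Omega$ with exactly $8gQ \leq Q^2$ elements. We have $\rho_\Omega(g+1)=0$, so Lemma \ref{sqrt} and $g-1$ applications of Lemma \ref{additive} give $\rho_\Omega(2) \leq 4(g-1)Q$. As $\Omega$ is itself large, it must then have fewer than $8(g-1)Q$ elements, a contradiction. Therefore every large location has fewer than $8gQ<64pg^2$ elements.
\end{proof}

\section{Mersenne and Fibonacci numbers}\label{lucas-sec}

We finish with the proof of Theorem \ref{thm-lucas}. Let $u_n$ be either $2^n-1$ or $F_n$.

\subsection{Odd primes}

Let $p$ be odd, let $z$ be the least index with $p \mid u_z$, and put $e \coloneqq v_p(u_z)$. Then
$$ v_p(u_n) = \begin{cases} e+v_p(n/z) & \text{if } z \mid n,\\ 0 & \text{otherwise.} \end{cases}$$
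For $2^n-1$ this is the lifting-the-exponent lemma, and for $F_n$ see \cite{lengyel}. The condition $e \geq 2$ says that $p$ is a Wieferich prime in the first case (as $z \mid p-1$), and a Wall--Sun--Sun prime in the second.

If $e \geq 2$, then the valuations begin $0,\dots,0,e$, so the $z^{\mathrm{th}}$ entry of the left diagonal is divisible by $p^2$. If $e=1$, then Theorem \ref{thm-general} with $q_k=zp^{k-1}$ shows that no entry of the left diagonal is divisible by $p^2$.

\subsection{The prime two}

The prime $2$ is neither a Wieferich prime nor a Wall--Sun--Sun prime, and it divides no entry of the $Z$-array of $2^n-1$. It remains to show that $4$ divides no entry of the left diagonal for the Fibonacci numbers. By \cite{lengyel}, the valuation $v_2(F_n)$ equals $0$ if $3 \nmid n$, equals $1$ if $n \equiv 3 \pmod 6$, and equals $v_2(n)+2$ if $6 \mid n$. In the notation of Section \ref{main-sec}, this is the data with
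$$ q_k = 3 \cdot 2^{k-1} \quad (k \geq 1), \qquad h_k = k+1 \quad (k \geq 2).$$
The height $2$ is skipped, so Theorem \ref{thm-general} does not apply. Instead we verify the hypothesis of Proposition \ref{glue} directly.

Let $g \geq 2$ and $h \coloneqq g+1$. Inside $[-4,4]$, the array of $b^{(g)}$ begins
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{*{17}{c}}
0&&1&&0&&0&&h&&0&&0&&1&&0\\
&1&&1&&0&&h&&h&&0&&1&&1\\
&&0&&1&&h&&0&&h&&1&&0\\
&&&1&&h{-}1&&h&&h&&h{-}1&&1\\
&&&&h{-}2&&1&&0&&1&&h{-}2
\end{array}
$$
The last row displayed contains all locations of depth $4$ that contain $0$. Thus all values at depth $4$ or more are at most $h-2=g-1$, which gives $\rho(g) \leq 4$.

For odd $n$, we have $b^{(g)}_n=1$ exactly when $3 \mid n$. So Lemma \ref{prog-lemma}, with $H=2$, $c=1$ and $Q=3$, rules out zero blocks of length $7$. Applying Lemma \ref{additive} $g-2$ times, we obtain
$$ R_g \leq 4+7(g-2) < 3 \cdot 2^{g-1} = q_g.$$
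The strict inequality reads $4<6$ for $g=2$ and $11<12$ for $g=3$, and follows by induction for larger $g$. Proposition \ref{glue} now completes the proof of Theorem \ref{thm-lucas}.

\begin{thebibliography}{99}

\bibitem{chase}
Z. Chase, \emph{A random analogue of Gilbreath's conjecture}, Math. Ann. \textbf{388} (2024), 2611--2625.

\bibitem{cht}
Z. Chase, Z. Hunter, T. Tao, \emph{Gilbreath's conjecture: a Cram\'er random model and a deterministic analysis}, preprint (2026), arXiv:2607.08712.

\bibitem{cpz}
C. Cobeli, M. Prunescu, A. Zaharescu, \emph{A growth model based on the arithmetic $Z$-game}, Chaos Solitons Fractals \textbf{91} (2016), 136--147. Numbering as in arXiv:1511.04315.

\bibitem{cz13}
C. Cobeli, A. Zaharescu, \emph{Promenade around Pascal triangle -- number motives}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{56(104)} (2013), 73--98.

\bibitem{cz14}
C. Cobeli, A. Zaharescu, \emph{A game with divisors and absolute differences of exponents}, J. Difference Equ. Appl. \textbf{20} (2014), 1489--1501.

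\bibitem{lengyel}
T. Lengyel, \emph{The order of the Fibonacci and Lucas numbers}, Fibonacci Quart. \textbf{33} (1995), 234--239.

\bibitem{nagura}
J. Nagura, \emph{On the interval containing at least one prime number}, Proc. Japan Acad. \textbf{28} (1952), 177--181.

\bibitem{odlyzko}
A. M. Odlyzko, \emph{Iterated absolute values of differences of consecutive primes}, Math. Comp. \textbf{61} (1993), 373--380.

\bibitem{oeis}
OEIS Foundation Inc., \emph{The On-Line Encyclopedia of Integer Sequences}, entries A222310, A222311 and A222313, \url{https://oeis.org}.

\bibitem{pf}
M. E. P\'erez Ibarra, J. Flores Rodr\'iguez, \emph{Gilbreath's conjecture for a sieved random set: Granville's model}, preprint (2026), arXiv:2612.17568.

\end{thebibliography}

\end{document}
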